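\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{The Pythagoras number of two-dimensional regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an element of a two-dimensional regular local ring containing $1/2$ is a sum of $m$ squares in the ring as soon as it is a sum of $m$ squares in the fraction field. The ring therefore has the same Pythagoras number $p$ as its fraction field. Dimension two was left open by Choi, Dai, Lam and Reznick in 1982, and the best general bound so far was Scheiderer's $4p-4$. We deduce the result from a theorem of Cassels--Pfister type for nonsingular quadratic forms. In residue characteristic $2$ the two Pythagoras numbers can differ. We prove that they are still equal when $p\ge 6$, and that six squares suffice otherwise.
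\end{abstract}

\section{Introduction}

Let $A$ be a commutative ring. The length $\ell_A(f)$ of an element $f\in A$ is the least $m\ge 1$ for which $f$ is a sum of $m$ squares in $A$, or $+\infty$ if there is no such $m$. The Pythagoras number $p(A)$ is the supremum of the finite lengths. If $A$ is a domain with fraction field $K$, clearing denominators shows that $p(K)\le p(A)$.

This paper is concerned with the opposite inequality for regular local rings, a problem that goes back to Choi, Dai, Lam and Reznick \cite{CDLR}. Assume for the moment that $2$ is invertible in $A$. In dimension one, the equality $p(A)=p(K)$ is classical (cf. \cite{CLRR}, \cite{CDLR}). In dimension at least three it fails, since $p(A)$ is infinite whenever the residue field is real \cite{CDLR}. In dimension two, even the finiteness of $p(A)$ for $p(K)<\infty$ was open until Scheiderer \cite{Sch01} established it, with the bound $p(A)\le 4p(K)-4$. Whether the two numbers are equal has remained undecided.

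\vskip2mm

Our first theorem settles this, and does so element by element.

\begin{thm}\label{thmA}
Let $A$ be a regular semilocal domain of dimension at most $2$ in which $2$ is invertible, and let $K$ be its fraction field. Then
\[
\ell_A(f)=\ell_K(f)\quad\text{for every } f\in A\,.
\]
In particular, $p(A)=p(K)$.
\end{thm}

The proof is given in section~\ref{secRep}, where sums of squares are replaced by an arbitrary nonsingular quadratic form and $f$ by an arbitrary quadratic form (Theorem~\ref{thmRep}). Starting from a vector $v\in K^m$ of norm $f$, we leave $v$ fixed and move the lattice $A^m$. We modify it at the height one primes until it contains $v$, and then show that the new lattice is isometric to $A^m$. Lattices were used by Gerstein \cite{Ger} to prove the classical Cassels--Pfister theorem. The passage from height one primes to a regular ring of dimension two is the purity argument of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

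Several special cases of Theorem~\ref{thmA} were known. Scheiderer \cite[Thm.~4.8]{Sch01} proved that $\ell_A(f)$ is finite whenever $\ell_K(f)$ is. The case of a unit $f$ of a local ring is due to Ojanguren \cite{Oj}, and for units the statement is now known in every dimension \cite[Coro.~6.1]{Tur}. Hu \cite[Thm.~3.4]{Hu} obtained the equality $p(k[\![x,y]\!])=p(k(\!(x,y)\!))$ for real fields $k$. Kowalczyk \cite{Kow} showed that the ring of regular functions on $\mathbb{R}^2$ has Pythagoras number $4$, and improved Scheiderer's bound for certain local rings of real surfaces. Our proof does not use these results.

\vskip2mm

When $2$ is not invertible, the sum of squares form is singular, and $p(A)$ may exceed $p(K)$ (Example~\ref{exGauss}). Our second theorem shows that this happens only for small Pythagoras numbers.

\begin{thm}\label{thmB}
Let $A$ be any regular local ring of dimension at most $2$, with fraction field $K$. Then
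\[
p(K)\le p(A)\le \max\{p(K),\,6\}\,.
\]
\end{thm}

In residue characteristic $2$, we are not aware of an earlier proof that $p(K)<\infty$ implies $p(A)<\infty$ in this generality. We deduce Theorem~\ref{thmB} from a complete description of the sums of $m$ squares in $A$ for each $m\ge 6$ (Theorem~\ref{thmDyadic}). The additional tool is an approximation theorem for isometries over $A[1/2]$ that also applies to anisotropic forms (Proposition~\ref{propApprox}).

We do not know whether the constant $6$ is optimal, and we close the paper with a question about it.

\section{Construction of lattices using neighbours}\label{secLat}

If $q$ is a quadratic form, we write $b(x,y)=q(x+y)-q(x)-q(y)$ for its polar form. A \emph{space} over a ring $R$ is a free module $L$ of finite rank with a quadratic form whose polar form induces an isomorphism $L\to L^*$. We only consider spaces over semilocal rings and finite products of principal ideal domains, where projective modules of constant rank are free. Fields count as principal ideal domains.

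A vector is \emph{unimodular} if its coordinates generate the unit ideal. A \emph{hyperbolic pair} is a pair $e,e'$ with $q(e)=q(e')=0$ and $b(e,e')=1$. It spans a hyperbolic plane $\HH$. We denote by $I_m$ the form $X_1^2+\cdots+X_m^2$, which defines a space when $2\in R^*$.

The following standard facts hold whether or not $2$ is invertible (see \cite{Bae}).
\begin{itemize}
\item[(a)] A unimodular vector $e$ of a space with $q(e)=0$ is part of a hyperbolic pair, and the plane spanned by this pair is an orthogonal summand.
\item[(b)] If $L,M,P$ are spaces over a semilocal ring and $L\perp P\cong M\perp P$, then $L\cong M$ (\cite[Chap.~III, \S4]{Bae}).
\item[(c)] If a space over a principal ideal domain has Witt index $r$ over the fraction field, then it has an orthogonal summand $\HH^r$.
\end{itemize}
For (c), scale an isotropic vector to make it unimodular, apply (a), and continue by induction.

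Let $R$ be a noetherian domain and $V$ a space over its fraction field. A \emph{nonsingular lattice} in $V$ is the $R$-span $L$ of a basis of $V$ such that $q(L)\subseteq R$ and $(L,q)$ is a space.

We recall Kneser's neighbour construction \cite{Kne}. Assume that $R$ is a principal ideal domain. Let $L$ be a nonsingular lattice, $\pi$ a prime element, and $w\in L\setminus \pi L$ a vector with $q(w)\in\pi^2R$. Put
\[
L_w=\{x\in L\,|\,b(x,w)\in\pi R\}\,,\qquad L(w)=L_w+R\,\pi^{-1}w\,.
\]
The formula $q(x+r\pi^{-1}w)=q(x)+r\pi^{-1}b(x,w)+r^2\pi^{-2}q(w)$ shows that $q(L(w))\subseteq R$. We have $L/L_w\cong R/\pi R$ because $L$ is nonsingular. We also have $L(w)/L_w\cong R/\pi R$, because $w\in L_w$ and $\pi^{-1}w\notin L$. So the Gram determinants of $L$ and $L(w)$ differ by a unit, and $L(w)$ is a nonsingular lattice. It is called a \emph{neighbour} of $L$, and it agrees with $L$ after inverting $\pi$. Moreover,
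\begin{equation}\label{eqNeigh}
u\in L\setminus L_w\quad\Longrightarrow\quad \pi u\in L(w)\setminus \pi L(w)\,,
\end{equation}
since $b(\pi u,\pi^{-1}w)\notin\pi R$. In particular, $L(w)/\pi L(w)$ is isotropic.

\begin{lemma}\label{lemChain}
Let $R$ be a principal ideal domain, $L\subseteq V$ a nonsingular lattice, and $N\subseteq V$ a finitely generated submodule with $q(N)\subseteq R$.

Then a finite chain of neighbours leads from $L$ to a lattice containing $N$.
\end{lemma}
\begin{proof}
We use induction on the length of the finitely generated torsion module $N/(N\cap L)$. If this module is nonzero, there are $v\in N\setminus L$ and a prime $\pi$ with $w:=\pi v\in L$. Then $w\notin\pi L$ and $q(w)\in\pi^2R$, so $L(w)$ is defined and contains $v$. Since $b(N,v)\subseteq R$, we have $N\cap L\subseteq L_w$. Hence $N\cap L(w)$ strictly contains $N\cap L$.
\end{proof}

The next refinement is needed only in section~\ref{secDyadic}.

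\begin{lemma}\label{lemPrim}
Let $R$ be a principal ideal domain, $L\subseteq V$ a nonsingular lattice, and $v\in V$ a vector with $0\neq q(v)\in R$. Assume that $L/\pi L$ is isotropic for every prime $\pi$ dividing $q(v)$.

Then $v$ is a unimodular vector of some nonsingular lattice in $V$.
\end{lemma}
\begin{proof}
The hypothesis on $L$ passes to its neighbours, so by Lemma~\ref{lemChain} we may assume $v\in L$. Write $v=du$ with $u$ unimodular. Suppose that a prime $\pi$ divides $d$. Then it divides $q(v)$.

An isotropic space over a field is spanned by its isotropic vectors. Indeed, if $e,e'$ is a hyperbolic pair and $y$ is orthogonal to both, then $y+e-q(y)e'$ is isotropic. Hence there is $w\in L$ with $q(w)\in\pi R$ and $b(u,w)\notin\pi R$. Adding a suitable multiple of $\pi u$ to $w$, we achieve $q(w)\in\pi^2R$. By \eqref{eqNeigh}, the vector $\pi u$ is unimodular in $L(w)$. Since $v=(d/\pi)(\pi u)$, we conclude by induction on the number of prime factors of $d$.
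\end{proof}

We now pass to dimension two.

\begin{prop}\label{propGlue}
Let $A$ be a regular semilocal domain of dimension at most $2$, with fraction field $K$, and let $M$ be a space over $A$.

Then every finitely generated $A$-submodule $N\subseteq M_K$ with $q(N)\subseteq A$ is contained in a nonsingular lattice of $M_K$.
\end{prop}
\begin{proof}
We may assume that $A$ is not a field. For all but finitely many height one primes $\fp$ we have $N\subseteq M_\fp$, and for these we put $L(\fp)=M_\fp$. For each of the others, Lemma~\ref{lemChain} gives a nonsingular $A_\fp$-lattice $L(\fp)\supseteq N$.

Since $A$ is noetherian and normal, $L:=\bigcap_\fp L(\fp)$ is a finitely generated reflexive $A$-module with $L_\fp=L(\fp)$ for all $\fp$ (\cite[Chap.~VII, \S4, no.~3, Thm.~3]{Bou}). Reflexive modules over a regular ring of dimension at most $2$ are projective, so $L$ is free. It contains $N$, and $q(L)\subseteq\bigcap_\fp A_\fp=A$. The Gram determinant of $L$ lies in no height one prime, and is therefore a unit.
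\end{proof}

\section{Representations in dimension two}\label{secRep}

In this section we prove Theorem~\ref{thmA} and draw some consequences. Throughout, $A$ is a regular semilocal domain of dimension at most $2$, with fraction field $K$. Such a ring is factorial. We make no assumption on the residue characteristics unless we say so.

Given a nonzero element $h$ of the Jacobson radical of $A$, we denote by $\wh A$ the $h$-adic completion, and put
\[
D=A[1/h]\,,\qquad \wh D=\wh A[1/h]\,.
\]
The ring $D$ is factorial of dimension at most one, so it is a principal ideal domain. The ring $\wh A$ is semilocal and faithfully flat over $A$, and it has the same completions at maximal ideals as $A$. It is thus a finite product of regular semilocal domains of dimension at most $2$, and $\wh D$ is a finite product of principal ideal domains. If $A$ is local, there is only one factor.

We make $\wh D$ a topological ring by taking the $h^n\wh A$ as basic neighbourhoods of $0$. Free $\wh D$-modules of finite rank get the product topology. The subring $D$ is dense. Since $1+h\wh A\subseteq\wh A^*$, the group $\wh D^*$ is open and inversion is continuous on it. By faithful flatness,
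\begin{equation}\label{eqFlat}
D\cap\wh A=A\quad\text{and}\quad D\cap\wh D^*=D^*\,.
\end{equation}

\begin{lemma}\label{lemCone}
Let $P\cong\HH^n$ be a hyperbolic space over $D$, with $n\ge 2$. Then the zeros of $q$ in $P$ are dense in the set of zeros of $q$ in $P\otimes_D\wh D$.
\end{lemma}
\begin{proof}
Write $P=D^n\oplus D^n$ with $q(u,w)=u\cdot w$. For a scalar $\lambda$ and $n$-tuples $u_0,w,t$, put
\[
\Phi(\lambda,u_0,w,t)=\bigl(\lambda u_0\,,\;(t\cdot u_0)\,w-(w\cdot u_0)\,t\bigr)\,.
\]
This polynomial map satisfies $q\circ\Phi=0$. As $D$ is dense in $\wh D$, it suffices to show that every zero $(u,w)$ over $\wh D$ is a value of $\Phi$.

We may check this over each factor of $\wh D$, which is a principal ideal domain. There we can write $u=\lambda u_0$ with $u_0$ unimodular and $w\cdot u_0=0$. (When $u=0$, this uses $n\ge 2$.) Choosing $t$ with $t\cdot u_0=1$, we get $(u,w)=\Phi(\lambda,u_0,w,t)$.
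\end{proof}

The next proposition is well known when $2\in A^*$. See \cite{Oj} and \cite{Par} for local rings, and \cite[Coro.~6.4]{Tur} for semilocal rings of any dimension. We include a short proof that works in all residue characteristics. It proceeds by completing along a regular parameter, a method that Guo \cite{Guo} applies to torsors under quasi-split groups.

\begin{prop}\label{propIso}
Two spaces over $A$ which are isometric over $K$ are isometric over $A$.
\end{prop}
\begin{proof}
For a space $M$, let $M^-$ be the same module with the form $-q$. If $L_K\cong M_K$, then $L\perp M^-$ and $M\perp M^-$ are hyperbolic over $K$. By (b), it is enough to prove that a space $P$ over $A$ with $P_K\cong\HH^n$ is hyperbolic. We may assume that $A$ is not a field, and we use induction on $n$.

If $n=1$, Gauss's lemma shows that $q=l_1l_2$ for two linear forms $l_1,l_2$ over $A$. The Gram determinant is $-\det(l_1,l_2)^2$, so $l_1,l_2$ are coordinates on $P$ and $P\cong\HH$.

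Let $n\ge 2$. By (a) and the induction hypothesis, we need only find a unimodular zero of $q$ in $P$. Choose $h$ lying in $\fm\setminus\fm^2$ for every maximal ideal $\fm$. Then $A/hA$ is regular and semilocal of dimension at most one. It is therefore the product of the principal ideal domains $A/\fp$, where $\fp$ runs over the minimal primes of $h$. By (c), $P$ is hyperbolic over $A_\fp$, hence over its residue field, and hence, by (c) again, over $A/\fp$.

So there is a unimodular $e_0\in P$ with $q(e_0)\in hA$. Take $y\in P$ with $b(e_0,y)=1$. By Hensel's lemma, the polynomial $q(e_0+Ty)=q(e_0)+T+q(y)T^2$ has a root in $h\wh A$. This gives a zero $\hat e\in P\otimes\wh A$ of $q$ with $\hat e\equiv e_0\pmod h$.

The space $P\otimes D$ is hyperbolic by (c). Lemma~\ref{lemCone} thus provides a zero $e\in P\otimes D$ with $e-\hat e\in h(P\otimes\wh A)$. By \eqref{eqFlat}, $e$ lies in $P$. It is congruent to $e_0$ modulo $h$, so it is unimodular.
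\end{proof}

We arrive at the following analog of the Cassels--Pfister theorem. The form $\varphi$ in it may be singular.

\begin{thm}\label{thmRep}
Let $(M,q)$ be a space over $A$, and let $\varphi$ be a quadratic form on a finitely generated $A$-module $N$. Assume that there is a $K$-linear map $\sigma:N_K\to M_K$ with $q\circ\sigma=\varphi$.

Then there is an $A$-linear map $\sigma':N\to M$ with $q\circ\sigma'=\varphi$. In particular, an element of $A$ represented by $q$ over $K$ is represented by $q$ over $A$.
\end{thm}
\begin{proof}
By Proposition~\ref{propGlue}, the image of $N$ under $\sigma$ lies in a nonsingular lattice $L\subseteq M_K$. By Proposition~\ref{propIso}, there is an isometry $g:L\to M$. Take $\sigma'=g\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmA}$]
Since $2\in A^*$, the form $I_m$ defines a space over $A$. Theorem~\ref{thmRep} gives $\ell_A(f)\le\ell_K(f)$, and the reverse inequality is trivial. It follows that $p(A)\le p(K)$, hence $p(A)=p(K)$.
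\end{proof}

Let $g_n(A)$ be the supremum of the numbers of squares of linear forms needed to write those $n$-ary quadratic forms over $A$ that are sums of such squares (cf. \cite{FRS}). Thus $g_1(A)=p(A)$. Taking $N=A^n$ and $q=I_m$ in Theorem~\ref{thmRep}, we get the following.

\begin{coro}
Assume $2\in A^*$. A quadratic form over $A$ which is a sum of $m$ squares of linear forms over $K$ is a sum of $m$ squares of linear forms over $A$. In particular, $g_n(A)=g_n(K)$ for every $n\ge 1$.
\end{coro}

Theorem~\ref{thmA} also controls denominators in higher dimension. With no restriction on the number of squares, the next statement is due to Delzell \cite{Del} for real polynomials, and follows from \cite{Sch01} in general.

\begin{coro}
Let $R$ be a regular domain of any dimension with $2\in R^*$. Let $f\in R$ be a sum of $m$ squares in the fraction field. Let $\mathfrak d$ be the ideal generated by all $d\in R$ for which $d^2f$ is a sum of $m$ squares in $R$.

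Then every prime ideal containing $\mathfrak d$ has height at least $3$.
\end{coro}
\begin{proof}
If $\fp$ has height at most $2$, then $f$ is a sum of $m$ squares in $R_\fp$. A common denominator lies in $\mathfrak d\setminus\fp$.
\end{proof}

\begin{example}\label{exSurf}
(1) Let $A$ be a local ring of a smooth surface over a real closed field. Then $p(A)\le 4$ by Pfister's bound for function fields (cf. \cite[Chap.~7]{Pfi}). Scheiderer's inequality gives $p(A)\le 12$.

(2) If $A$ is a local ring of a smooth surface over a number field, then $p(K)\le 8$ by \cite{CTJ} and \cite{Jan}. So $p(A)\le 8$, where the earlier bound was $28$.

(3) Let $\fm$ be a maximal ideal of $\mathbb{Z}[t]$ not containing $2$. Since $p(\mathbb{Q}(t))=5$ by Pourchet's theorem \cite{Pou}, we get $p(\mathbb{Z}[t]_\fm)=5$.
\end{example}

\begin{remark}
We saw in the introduction that the bound on the dimension in Theorem~\ref{thmA} is necessary. The ring must also be semilocal, since $p(\mathbb{R}[x,y])=\infty$ by \cite{CDLR}. Nor can ``regular'' be weakened to ``normal''. In the normal domain
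\[
\mathbb{R}[\![x,y,z]\!]/(z^3-x^2-y^2)\,,
\]
every sum of squares in the maximal ideal $\fm$ lies in $\fm^2$. So $z$ is not a sum of squares, although $z=(x/z)^2+(y/z)^2$ in the fraction field.
\end{remark}

\section{Comparison results using approximation}\label{secApprox}

In this section we compare isometries over $D$ with isometries over $\wh D$. We keep the notation of section~\ref{secRep}, and assume in addition that $A$ is local and $2\in D^*$. Thus $\wh D$ is a principal ideal domain. For a space $P$ over $D$, we write $\wh P=P\otimes_D\wh D$.

\begin{lemma}\label{lemMove}
Let $P$ be a space over $D$, and let $x_1,\dotsc,x_r\in\wh P$ be pairwise orthogonal with $q(x_i)\in\wh D^*$. Let $y_1,\dotsc,y_r\in\wh P$ be pairwise orthogonal with $q(y_i)=q(x_i)$.

If the $y_i$ are close enough to the $x_i$, there is an isometry $\tau$ of $\wh P$ with $\tau y_i=x_i$ for all $i$. It can be chosen to tend to the identity as $(y_i)$ tends to $(x_i)$, and to be defined over $D$ whenever all the $x_i$ and $y_i$ lie in $P$.
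\end{lemma}
\begin{proof}
For $q(z)\in\wh D^*$, let $s_z(x)=x-q(z)^{-1}b(x,z)z$ be the reflection in $z$. As $y_1\to x_1$, the value $q(x_1+y_1)$ tends to the unit $4q(x_1)$. So $\tau_1=s_{x_1}s_{x_1+y_1}$ is defined for $y_1$ near $x_1$, and it tends to $s_{x_1}s_{2x_1}=\mathrm{id}$. Since $b(y_1,x_1+y_1)=q(x_1+y_1)$, we have $\tau_1y_1=x_1$.

Replace each $y_i$ by $\tau_1y_i$ and repeat with the next index. At step $j$, both $x_j$ and $y_j$ are orthogonal to $x_1,\dotsc,x_{j-1}$, so these vectors stay fixed. The last assertion follows from \eqref{eqFlat}.
\end{proof}

By a \emph{hyperbolic basis} we mean a basis made up of mutually orthogonal hyperbolic pairs.

\begin{lemma}\label{lemBasis}
Let $P\cong\HH^n$ be a hyperbolic space over $D$. Then every hyperbolic basis of $\wh P$ is a limit of hyperbolic bases of $P$.
\end{lemma}
\begin{proof}
Suppose $n=1$, and let $e,e'$ be a hyperbolic basis of $P$. Since $\wh D$ is a domain, a hyperbolic basis of $\wh P$ is, up to order, of the form $\lambda e,\lambda^{-1}e'$ with $\lambda\in\wh D^*$. By \eqref{eqFlat}, $D^*$ is dense in $\wh D^*$, which settles this case.

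Let $n\ge 2$, and let $(\hat e_i,\hat e_i')_{1\le i\le n}$ be the given basis. By Lemma~\ref{lemCone}, there is $e_1\in P$ close to $\hat e_1$ with $q(e_1)=0$. Take $y\in P$ close to $\hat e_1'$. Then $b(e_1,y)$ is close to $1$, so it lies in $D^*$, and after rescaling $y$ we may assume $b(e_1,y)=1$. With $e_1'=y-q(y)e_1$ we obtain a hyperbolic pair $e_1,e_1'$ in $P$, as close as we wish to $\hat e_1,\hat e_1'$.

Apply Lemma~\ref{lemMove} to the orthogonal pairs $\hat e_1\pm\hat e_1'$ and $e_1\pm e_1'$. It gives an isometry $\tau$ of $\wh P$, close to the identity, with $\tau e_1=\hat e_1$ and $\tau e_1'=\hat e_1'$. The orthogonal complement $P'$ of $e_1,e_1'$ in $P$ is hyperbolic over $K$, hence over $D$ by (c). The vectors $\tau^{-1}\hat e_i,\tau^{-1}\hat e_i'$ for $i\ge 2$ form a hyperbolic basis of $\wh{P'}$, and they are close to $\hat e_i,\hat e_i'$. We finish by applying the induction hypothesis to $P'$.
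\end{proof}

\begin{prop}\label{propApprox}
Let $L$ and $M$ be spaces over $D$ which are isometric over $K$, and assume that $M$ has an orthogonal basis.

Then every isometry $\hat g:\wh L\to\wh M$ is a limit of isometries $L\to M$.
\end{prop}
\begin{proof}
The spaces $P=L\perp M^-$ and $Q=M\perp M^-$ are hyperbolic by (c). The isometry $\hat g\perp\mathrm{id}$ carries a hyperbolic basis of $P$ to a hyperbolic basis of $\wh Q$. By Lemma~\ref{lemBasis}, there is an isometry $G:P\to Q$ arbitrarily close to $\hat g\perp\mathrm{id}$.

Let $x_1,\dotsc,x_m$ be an orthogonal basis of $M^-$. The vectors $Gx_i\in Q$ are close to the $x_i$. So Lemma~\ref{lemMove} gives an isometry $\tau$ of $Q$, close to the identity, such that $\tau G$ is the identity on $M^-$. Then $\tau G$ maps $L$ onto $M$, and its restriction to $L$ is close to $\hat g$.
\end{proof}

To apply the proposition we need isometries over $\wh D$. These are supplied by the following lemma, whose arguments go back to Eichler \cite{Eic}.

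\begin{lemma}\label{lemEichler}
Let $L$ and $L'$ be spaces over a principal ideal domain $R$. Assume that they are isometric over the fraction field, with Witt index $r$.

$(\mathrm{i})$ If $r\ge 1$, then $L\cong L'$.

$(\mathrm{ii})$ If $r\ge 2$, and if $v\in L$ and $v'\in L'$ are unimodular with $q(v)=q(v')$, then some isometry $L\to L'$ maps $v$ to $v'$.
\end{lemma}
\begin{proof}
(i) Regard $L$ and $L'$ as lattices in the same space. An inclusion of nonsingular lattices is an equality, so Lemma~\ref{lemChain} joins $L$ to $L'$ by a chain of neighbours. We may thus assume $L'=L(w)$, for some prime $\pi$.

We claim that $w\equiv cz\pmod{\pi L}$ for some $c\in R\setminus\pi R$ and some unimodular $z\in L$ with $q(z)=0$. By (c), write $L=(Re\oplus Re')\perp L_0$ with $e,e'$ a hyperbolic pair, and $w=\alpha e+\beta e'+x$ with $x\in L_0$. Each $y\in L_0$ defines an isometry $E_y$ of $L$ by
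\[
e\mapsto e\,,\qquad e'\mapsto e'+y-q(y)e\,,\qquad u\mapsto u-b(u,y)e\quad(u\in L_0)\,.
\]
If $\pi\nmid\beta$, choose $y$ with $\beta y\equiv x$ modulo $\pi$. Then $q(w)\equiv 0$ gives $w\equiv\beta E_y(e')$. The case $\pi\nmid\alpha$ is symmetric. If $\pi$ divides both $\alpha$ and $\beta$, then $x\notin\pi L_0$, and we can choose $y$ with $\pi\nmid b(x,y)$. The claim then holds for $E_y(w)$ by the previous case, and hence for $w$.

Write $w=cz+\pi t$. From $q(w)\in\pi^2R$ we get $b(z,t)\in\pi R$, that is, $t\in L_z=L_w$. Therefore $L(w)=L(z)$. Complete $z$ to a hyperbolic pair $z,z'$, with orthogonal complement $L_1$. Then
\[
L(z)=(R\,\pi^{-1}z\oplus R\,\pi z')\perp L_1\cong L\,.
\]

(ii) By (c), $L$ has an orthogonal summand $\HH^2$. Identify it with the module of $2\times2$ matrices over $R$, with the determinant as quadratic form. The group $\mathrm{SL}_2(R)\times\mathrm{SL}_2(R)$ acts on it by isometries. By the elementary divisor theorem, we can choose the identification so that the component of $v$ is a diagonal matrix. Then $v$ is orthogonal to the antidiagonal matrices. So $L=(Re\oplus Re')\perp L_0$, with $e,e'$ a hyperbolic pair and $v\in L_0$.

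Choose $y\in L_0$ with $b(y,v)=1$, and put
\[
z=y+e-q(y)e'\,,\qquad z'=v-q(v)z\,.
\]
Then $z,z'$ is a hyperbolic pair and $v=q(v)z+z'$. The same construction applies to $v'$ in $L'$. Over the fraction field, the orthogonal complements of the two pairs are isometric and isotropic. By (i), they are isometric over $R$, and the assertion follows.
\end{proof}

\section{Local rings of residue characteristic two}\label{secDyadic}

Let $A$ be a regular local ring of dimension at most $2$ whose residue field has characteristic $2$ and whose fraction field $K$ has characteristic $0$. For a prime element $\pi$, let $\kappa(\pi)$ be the fraction field of $A/\pi A$. Given $m\ge 2$, we call $\pi$ \emph{$m$-anisotropic} if $I_m$ is anisotropic over $\kappa(\pi)$. Such a prime does not divide $2$.

A sum of $m$ squares $x_1^2+\cdots+x_m^2$ in $A$ is subject to two evident constraints. It is a square modulo $2A$, and an $m$-anisotropic prime dividing it must divide every $x_i$. We show that for $m\ge 6$ these account for the whole difference between $A$ and $K$.

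\begin{thm}\label{thmDyadic}
Let $m\ge 6$. A nonzero element $f\in A$ is a sum of $m$ squares in $A$ if and only if the following two conditions hold:

$(1)$ $f$ is a sum of $m$ squares in $K$.

$(2)$ $f=d^2f_0$ with $d,f_0\in A$, where $f_0$ is a square modulo $2A$ and has no $m$-anisotropic prime factor.
\end{thm}
\begin{proof}
If $f=\sum_{i=1}^m x_i^2$, let $d$ be a greatest common divisor of the $x_i$. Then $f_0=\sum(x_i/d)^2$ satisfies (2).

For the converse, we may assume $f=f_0$. We use the notation of section~\ref{secApprox} with $h=2$, and let $M$ be the space $(D^m,I_m)$. Choose $v\in K^m$ with $I_m(v)=f$. If $\pi\nmid 2$ is a prime factor of $f$, then $D/\pi D=\kappa(\pi)$, and $M/\pi M$ is isotropic by (2). By Lemma~\ref{lemPrim}, $v$ is a unimodular vector of a nonsingular $D$-lattice $L\subseteq K^m$.

Next we represent $f$ over $\wh A$. This ring contains $\mathbb{Z}_2$, and hence an element $\omega$ with $\omega^2=-7$. Writing $f=a^2+2c$ with $a,c\in A$, we have
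\[
f=a^2+(c+1)^2+(c+1)^2+(c-1)^2+(2c-\omega)^2+(\omega c+2)^2\,.
\]
Adding zeros if $m>6$, we get $\hat v\in\wh A^m$ with $I_m(\hat v)=f$. Two coordinates of $\hat v$ differ by $2$, so $\hat v$ is unimodular over $\wh D$.

The Hamilton quaternion with coordinates $(1,1,2,\omega)$ has norm $-1$. Multiplication by it shows that $I_4\cong -I_4$ over $\mathbb{Q}_2$. Hence $I_6\cong I_2\perp(-I_4)$, and $I_m$ has Witt index at least $2$ over the fraction field of $\wh D$. By Lemma~\ref{lemEichler} (ii), there is an isometry $\hat g:\wh L\to\wh M$ with $\hat g(v)=\hat v$.

Proposition~\ref{propApprox} now gives an isometry $g:L\to M$ with $g(v)-\hat v\in\wh A^m$. By \eqref{eqFlat},
\[
g(v)\in D^m\cap\wh A^m=A^m\,.
\]
Since $I_m(g(v))=f$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmB}$]
If $2\in A^*$, apply Theorem~\ref{thmA}. If $2=0$ in $A$, both Pythagoras numbers are $1$. So we may assume that $A$ is as in this section and that $m:=\max\{p(K),6\}$ is finite.

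We first check that $\kappa(\pi)$ is real for every $m$-anisotropic prime $\pi$. This is an instance of the known lower bound for $p(K)$ in terms of residue fields (see \cite[Prop.~4.3]{BGvG}, \cite[Prop.~2.1]{Hu}). Suppose that $\kappa(\pi)$ is nonreal. Then $\pi$ divides some element $s=1+\sum a_i^2$ of $A_{(\pi)}$. Both $s$ and $s+2\pi+\pi^2$ are sums of squares, and one of them has $\pi$-adic valuation $1$. But both are sums of $m$ squares in $K$, and nonzero sums of $m$ squares have even valuation because $\pi$ is $m$-anisotropic. This is a contradiction.

Now let $f=\sum_{i=1}^n x_i^2$ be any nonzero sum of squares in $A$, and let $d$ be a greatest common divisor of the $x_i$. Then $f_0=\sum(x_i/d)^2$ is a square modulo $2A$, and it has no prime factor $\pi$ with $\kappa(\pi)$ real. So $f$ satisfies both conditions of Theorem~\ref{thmDyadic}, and $\ell_A(f)\le m$.
\end{proof}

Letting $m$ grow in Theorem~\ref{thmDyadic}, we obtain the counterpart of \cite[Thm.~4.8]{Sch01} in residue characteristic $2$. No finiteness assumption on $p(K)$ is needed.

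\begin{coro}
A nonzero $f\in A$ is a sum of squares in $A$ if and only if it is a sum of squares in $K$ and $f=d^2f_0$ with $d,f_0\in A$, where $f_0$ is a square modulo $2A$ and $\kappa(\pi)$ is nonreal for every prime factor $\pi$ of $f_0$.
\end{coro}
\begin{proof}
Necessity was shown at the end of the previous proof. For sufficiency, take $m\ge\max\{\ell_K(f),6\}$ so large that $I_m$ is isotropic over the finitely many fields $\kappa(\pi)$ in question.
\end{proof}

\begin{example}\label{exGauss}
Let $A=\mathbb{Z}[i][t]_{(1+i,\,t)}$, so that $K=\mathbb{Q}(i)(t)$ and $p(K)=2$. The element $2+2i=(1+i)^2+1+1$ is a sum of three squares in $A$. Suppose it were a sum of two. Setting $t=0$, we would get $2+2i=(x+iy)(x-iy)$ in the discrete valuation ring $\mathbb{Z}[i]_{(1+i)}$. The valuations of the two factors add up to $3$, so their difference has valuation at most $1$. But this difference is $2iy$, of valuation at least $2$. Hence $p(A)\ge 3>p(K)$.
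\end{example}

\begin{example}
Let $X$ be a regular integral scheme of dimension $2$, flat and of finite type over $\mathbb{Z}$. Its function field has Pythagoras number at most $5$ by a theorem of Benoist \cite{Ben}. So every local ring of $X$ has Pythagoras number at most $6$, and at most $5$ if its residue characteristic is not $2$. In particular,
\[
5\le p(\mathbb{Z}[t]_{(2,\,t)})\le 6\,,
\]
whereas $p(\mathbb{Z}[t])=\infty$ by \cite{CDLR}.
\end{example}

Our proof of Theorem~\ref{thmDyadic} does not extend to $m=5$. The form $I_5$ has Witt index $1$ over $\mathbb{Q}_2$, so Lemma~\ref{lemEichler} (ii) is not available in general. This leaves the following question.

\begin{question}
Does $p(A)\le\max\{p(K),5\}$ hold for every regular local ring $A$ of dimension $2$?
\end{question}

A positive answer would extend Example~\ref{exSurf} (3) to all maximal ideals of $\mathbb{Z}[t]$.

\end{document}
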